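\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\title{Local maxima of the two-component Gaussian mixture likelihood in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The likelihood of the symmetric two-component Gaussian mixture is analyzed in dimension $d=o(n^{3/4})$, without any separation of the components.
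Away from the spectral detection threshold, it is shown that with high probability there is a single local maximum up to sign, so that the EM algorithm converges to the maximum likelihood estimator from almost every starting value.
Under homogeneity, the likelihood ratio statistic has a Tracy--Widom limit with explicit centering.
The exponent $3/4$ is sharp for the mean number of local maxima.
\end{abstract}

\section{Introduction}

In a regular parametric model, the log-likelihood is locally close to a concave quadratic function.
It thus has a single maximum near the truth, and the likelihood ratio statistic is asymptotically $\chi^2$.
For mixtures, this argument breaks down when the components merge, because the Fisher information vanishes.
The basic example is an iid sample $X_1,\ldots,X_n$ from $\frac12\mathcal N(\theta_*,I_d)+\frac12\mathcal N(-\theta_*,I_d)$.
Its log-likelihood ratio against $\theta=0$ is
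\begin{align*}
\ell(\theta)=\sum_{i=1}^n\log\cosh\ip{X_i}{\theta}-\frac n2\|\theta\|^2,
\end{align*}
and the maximum likelihood estimator (MLE) $\hat\theta$ is usually sought by the EM iteration
\begin{align}
\theta_{k+1}=\frac1n\sum_{i=1}^nX_i\tanh\ip{X_i}{\theta_k}=\theta_k+\frac1n\nabla\ell(\theta_k).\label{eq:EM}
\end{align}
Since \eqref{eq:EM} is a gradient ascent, one would like to know whether $\ell$ has local maxima other than $\pm\hat\theta$, especially if $d=d_n$ grows with $n$.

Two methods have been used for questions of this type.
The first compares $\ell$ with its expectation, whose only critical points are $0$ and $\pm\theta_*$ \citep{Xu2016,Daskalakis2017}.
In this way, \citet{Balakrishnan2017} obtain local guarantees for EM if $\|\theta_*\|$ is large, and \citet{Mei2018} find exactly two local maxima if $\|\theta_*\|$ is a positive constant and $n\ge Cd\log d$.
Without separation, the EM iterates are known to reach the statistical accuracy $(d/n)^{1/4}$ up to small factors \citep{Dwivedi2020,Wu2021}, but this does not identify their limit.
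The strongest result on the limit that we know is due to \citet{Wu2021}.
They prove convergence to the MLE from a small random starting value, provided that $\|\theta_*\|^4\ge Cd\log^3(n)/n$.
This leaves open the whole regime in which the components cannot be told apart, including $\theta_*=0$.

The second method counts local optima by the Kac--Rice formula.
For isotropic Gaussian fields, their mean number can be expressed exactly through the largest eigenvalue of the Gaussian orthogonal ensemble \citep{Auffinger2013,Fyodorov2015}.
Empirical risks are not Gaussian fields, and the method has been adapted to them by \citet{Maillard2020}, \citet{Asgari2025}, \citet{Montanari2026}, and \citet{Maillard2026}.
These works study the exponential growth rate of the count for $n\asymp d$.
A vanishing growth rate, however, does not imply uniqueness.

In this paper, we evaluate the Kac--Rice formula for $\ell$ up to a factor $1+o(1)$.
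Our first result, Theorem \ref{thm:count}, concerns $\theta_*=0$ and $d^{4/3}/n\to\gamma$.
For $\gamma=0$, it shows that $\pm\hat\theta$ are the only local maxima with probability tending to one.
For $\gamma>0$, the mean number of local maxima stays above two.
Theorem \ref{thm:EM} extends the uniqueness to all bounded $\theta_*$ for which $n\|\theta_*\|^4/d$ stays away from the single value $1$, and deduces that EM finds the MLE from almost every starting value.

The same computation yields the null distribution of the likelihood ratio statistic.
Its limit theory in fixed dimension is classical, see e.g.\ \citet{Liu2003}, but we are not aware of a limit law in growing dimension.
Theorem \ref{thm:LR} shows that the statistic is of size $2d$, with Tracy--Widom fluctuations of order $d^{1/3}$.
The main technical tool is a local limit theorem at the spectral edge of weighted Wishart matrices with $d\ll n$.

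Section \ref{sec:null} contains the count under homogeneity and the local limit theorem.
The EM algorithm is treated in Section \ref{sec:EM} and the likelihood ratio test in Section \ref{sec:LR}.
The proofs follow in Section \ref{sec:proofs}.

\paragraph*{Notation:}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the Loewner order.
Set $\det_+A=\det A$ if $A$ is positive definite, and $\det_+A=0$ otherwise.
The matrix $X\in\R^{n\times d}$ has rows $X_i$, and $S=X^TX/n$.
The variable $\tau$ has the Tracy--Widom distribution of index one, with density $f$.
``With high probability'' means with probability tending to one. Throughout,
\begin{align*}
p=d-1,\qquad\eps=\sqrt{d/n},\qquad\sigma=n^{1/2}d^{-1/6}.
\end{align*}

\section{Local maxima under homogeneity}\label{sec:null}

Call $\theta$ a \emph{second-order point} if $\nabla\ell(\theta)=0$ and $\nabla^2\ell(\theta)\preceq0$, and let $N$ be the number of such points.
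Every local maximum is a second-order point.

\begin{theorem}\label{thm:count}
Let $\theta_*=0$, $d\to\infty$, and $d^{4/3}/n\to\gamma\in[0,\infty)$.
There is a random set of nondegenerate local maxima of $\ell$ whose cardinality $N'$ satisfies $P(N'=N)\to1$ and
\begin{align}
\E N'\to2\,\E\exp\left(\tfrac13\zeta_0^3-\zeta_0\tau\right),\qquad\zeta_0=\tfrac83\gamma.\label{eq:count}
\end{align}
In particular, if $d=o(n^{3/4})$, then $P(N=2)\to1$.
\end{theorem}

To see the difficulty, note that $\ell(\theta)/n\approx\frac12\theta^T(S-I)\theta-\frac14\|\theta\|^4$ near the origin.
The right-hand side has one pair of maxima, but this rests on the gap between the two largest eigenvalues of $S-I$, which has relative size $d^{-2/3}$.
The terms that were dropped have relative size $\eps$, which is as large as $d^{-1/6}$ in Theorem \ref{thm:count}.
A uniform perturbation bound is therefore too coarse.

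\begin{remark}\label{rem:sharp}
Since $\E\tau<0$, Jensen's inequality shows that the limit in \eqref{eq:count} exceeds $2\exp(\zeta_0^3/3)$ for $\gamma>0$.
Thus the exponent $3/4$ is sharp for the mean number of local maxima.
We do not prove that additional maxima then occur with non-vanishing probability.
A Laplace transform of the Tracy--Widom law also describes the mean number of minima of spherical spin glasses at their trivialization threshold, as found by \citet{Fyodorov2015}.
\end{remark}

The Hessian of $\ell$ is a shifted Wishart matrix with weights that depend on $\theta$.
Let $\W_K$ be the set of symmetric $n\times n$ matrices $W$ with $0\preceq W\preceq2I$ and $\|W-I\|_F^2\le Kd$.
For $Z\in\R^{n\times p}$ with iid standard normal entries and $s\in(0,\frac14]$, define
\begin{align*}
G_W(\lambda)&=\E\,{\det}_+(\lambda I-Z^TWZ),\qquad e_W(s)=\frac ps+\tr\left[W(I-sW)^{-1}\right],\\
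H(W,\lambda,s)&=\frac{\sigma c_d}{4\sqrt{\pi n}}\left(\frac{es^2}{p}\right)^{p/2}\frac{e^{-s\lambda}\,G_W(\lambda)}{\det(I-sW)},
\end{align*}
where $c_d=(2\pi)^{-p/2}|\mathbb S^{d-1}|$.
Let $s_W$ minimize the convex function $e_W$, and set
\begin{align*}
\mu_W=e_W(s_W),\qquad h_W(x)=H(W,\mu_W+\sigma x,s_W).
\end{align*}

\begin{theorem}\label{thm:wishart}
Let $d\to\infty$ and $d=O(n^{3/4})$. For all $K,\alpha>0$, uniformly over singular $W\in\W_K$,
\begin{align*}
\sup_{x\in\R}e^{\alpha|x|}\,|h_W(x)-f(x)|\to0.
\end{align*}
\end{theorem}

For $n\asymp d$, the weak Tracy--Widom limit of $\lambda_{\max}(Z^TWZ)$ was established by \citet{Lee2016}.
Here we start from the unweighted case and interpolate.
The passage to densities uses log-concavity, a property which \citet{Baslingker2024} established for the largest eigenvalues of $\beta$-ensembles.

\section{Convergence of the EM algorithm without separation}\label{sec:EM}

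We now let $\theta_*$ be nonzero and depend on $n$.

\begin{theorem}\label{thm:EM}
Let $\|\theta_*\|$ be bounded and $d=o(n^{3/4})$. Suppose that $d$ is bounded, or that
\begin{align}
\liminf_{n\to\infty}\left|\frac{n\|\theta_*\|^4}{d}-1\right|>0.\label{eq:noncritical}
\end{align}
Then the following holds with high probability.
The only second-order points of $\ell$ are $\hat\theta$ and $-\hat\theta$, and for Lebesgue-almost every $\theta_0\in\R^d$ the iteration \eqref{eq:EM} converges to one of them.
\end{theorem}

\begin{remark}
In contrast to \citet[Thm.\ 2]{Wu2021}, no lower bound on $\|\theta_*\|$ is needed.
Nor does the starting value have to be small, a restriction which they discuss among their open problems.
If $d\to\infty$ and $\liminf n\|\theta_*\|^4/d>1$, our proof only uses $d\log^2n=o(n)$.
Unlike Wu and Zhou, we give no bound on the number of iterations.
\end{remark}

\begin{remark}
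The value excluded by \eqref{eq:noncritical} is the threshold at which an eigenvalue of $S$ separates from the bulk.
We expect the conclusion to hold there as well, but our proof does not cover this case.
\end{remark}

\section{The likelihood ratio test}\label{sec:LR}

Consider the hypothesis $H_0:\theta_*=0$ and the statistic $\mathrm{LR}_n=2\ell(\hat\theta)$.

\begin{theorem}\label{thm:LR}
Let $\theta_*=0$, $d\to\infty$, and $d=o(n^{3/4})$. Then
\begin{align*}
\frac{\mathrm{LR}_n-m_n}{2d^{1/3}}\Rightarrow\tau,\qquad m_n=d\left(2-\frac23\eps+\frac{19}{6}\eps^2-\frac{286}{15}\eps^3\right).
\end{align*}
\end{theorem}

Hence, if $\tau_{1-\alpha}$ denotes the $(1-\alpha)$-quantile of $\tau$, rejecting $H_0$ for $\mathrm{LR}_n>m_n+2d^{1/3}\tau_{1-\alpha}$ gives a test of asymptotic size $\alpha$.
The three correction terms in $m_n$ cease to be negligible when $d$ reaches the orders $n^{3/7}$, $n^{3/5}$, and $n^{9/13}$, respectively.

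\section{Proofs}\label{sec:proofs}

Constants $C,c>0$ may change between occurrences and do not depend on $n$, which is taken large.
Except in Sections \ref{sec:loc} and \ref{sec:pf-EM}, we assume $\theta_*=0$, $d\to\infty$, and $d=O(n^{3/4})$. Then
\begin{align*}
\sigma^3=n/\eps,\qquad\sigma\eps=d^{1/3},\qquad\sqrt n/\sigma=d^{1/6},\qquad d/\sigma^2=d^{4/3}/n=O(1).
\end{align*}

\subsection{Preliminaries}

Let $U\subset\R^n$ be open and $b:U\to\R^n\setminus\{0\}$ smooth. As functions of $g\in U$, put
\begin{align*}
\lambda=\ip gb,\qquad\Pi=I-bb^T/\|b\|^2,\qquad W=\Pi\,(\nabla b)\,\Pi,
\end{align*}
and assume that $W$ is symmetric.
Call $u\in\mathbb S^{d-1}$ \emph{stable} if $g=Xu\in U$, $X^Tb=\lambda u$, and $X^TWX\preceq\lambda I$ on $u^\perp$.

\begin{lemma}[Kac--Rice formula]\label{lem:KR}
Almost surely, the last inequality is strict at every stable point. For Borel $F\ge0$ and $g\sim\mathcal N(0,I_n)$,
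\begin{align*}
\E\sum_{u\ \mathrm{stable}}F(Xu)=c_d\,\E\left[\ind_U(g)F(g)\,\|b\|^{-p}\,G_W(\lambda)\right].
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:KR}]
Let $Z$ be the restriction of $X$ to $u^\perp$.
The equation $X^Tb=\lambda u$ says that the tangent field $u\mapsto Z^Tb(Xu)$ vanishes.
At a zero we have $\Pi Z=Z$, so the derivative of the field is $Z^TWZ-\lambda I$.
For fixed $u$ and $g$, the field is linear and surjective in $Z$.
Its zeros $(X,u)$ therefore form a manifold, and by Sard's theorem they are all nondegenerate for almost every $X$.

The coarea formula for the two projections of this manifold \citep[Sec.\ 13.2]{Blum1998} expresses the expected sum as an integral over $u$ and the law of $g$.
The integrand is $F(g)$, times the conditional density of $Z^Tb$ at zero, times the mean of $\det_+(\lambda I-Z^TWZ)$ given $Z^Tb=0$.
As $Z$ is independent of $g$, that density is $(2\pi\|b\|^2)^{-p/2}$.
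The conditioning replaces $Z$ by $\Pi Z$, which leaves $Z^TWZ$ unchanged.
\end{proof}

Let $\phi$ be the standard normal density on $\R^n$ and $\eta(t)=t-1-\log t$.
For $y=g-sb$, expanding $\|y\|^2$ gives, for any $0\preceq V\preceq 2I$,
\begin{align}
c_d\|b\|^{-p}G_V(\lambda)\phi(g)=\frac{4\sqrt{\pi n}}{\sigma}H(V,\lambda,s)\det(I-sV)\,e^{\frac p2\eta(s^2\|b\|^2/p)}\phi(y).\label{eq:tilt}
\end{align}
We write $q(t)/\sqrt{4\pi n}$ for the $\chi^2_n$ density at $nt$. By Stirling's formula, uniformly in $t$,
\begin{align}
q(t)=(1+o(1))\,t^{-1}e^{-n\eta(t)/2}.\label{eq:chi}
\end{align}

\begin{lemma}\label{lem:H}
For $W\in\W_K$, the function $G_W$ is log-concave.
Uniformly over $\W_K$, we have $s_W/\eps\to1$. If also $s/\eps\to1$ and $\zeta=\sigma(s-s_W)$, then
\begin{gather*}
e_W'(s)=(2+o(1))\sigma^2\zeta,\qquad e_W(s)=\mu_W+(1+o(1))\sigma\zeta^2,\\
H(W,\mu_W+\sigma x,s)=h_W(x)\exp\left(-\zeta x+(\tfrac13+o(1))\zeta^3\right).
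\end{gather*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:H}]
The map $(\lambda,Z)\mapsto\lambda I-Z^TWZ$ is concave in the Loewner order, and $\log\det_+$ is concave and increasing.
Pr\'ekopa's theorem on marginals of log-concave functions gives the first claim.

Put $\beta=W(I-sW)^{-1}$. For $s=O(\eps)$ we have $\|\beta-I\|_F^2\le Cd$, and so $\tr\beta^2=n(1+O(\eps))$.
Since $e_W'(s)=\tr\beta^2-p/s^2$, it follows that $s_W/\eps\to1$.
Between $s$ and $s_W$, we have $e_W''=2p/s^3+2\tr\beta^3=(2+o(1))\sigma^3$.
Integrate this, and use $\partial_s\log H=e_W(s)-\lambda$.
\end{proof}

Let $\B=[\eps,3\eps]\times[\eps/2,2\eps]$.
Call a smooth function $\psi(y;v,s)$ on $\R\times[0,\frac12]^2$ \emph{regular of order $j$} if each partial derivative is bounded by a polynomial in $|y|$, and if its derivatives in $(v,s)$ of order less than $j$ vanish at $v=s=0$.

\begin{lemma}\label{lem:sphere}
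Let $\psi$ be regular of order $j$, and let $y$ be uniform on the sphere $\|y\|^2=n+D$ in $\R^n$, where $|D|\le n/2$. Then, with $Y_1\sim\mathcal N(0,1)$,
\begin{align*}
\E\sup_{(v,s)\in\B}\Big|\sum_{i=1}^n\psi(y_i;v,s)-n\E\psi(Y_1;v,s)\Big|^2\le C\eps^{2j}(n+D^2).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sphere}]
On a fixed rectangle, $\sup F^2\le C\sum_{k,l\in\{0,1\}}\int(\partial_1^k\partial_2^lF)^2$.
By Taylor's formula, the functions $\eps^{k+l-j}\partial_v^k\partial_s^l\psi$ and their $y$-derivatives are polynomially bounded, uniformly on $\B$.
After rescaling $\B$, it thus suffices to treat $j=0$ and fixed $(v,s)$.
Write $y=rY$ with $Y\sim\mathcal N(0,I_n)$ and $r=\sqrt{n+D}/\|Y\|$.
Each moment of $r$ is bounded, and $\|r-1\|_{L^4}\le C(|D|+\sqrt n)/n$.
By the mean value theorem and H\"older's inequality, replacing $y$ by $Y$ changes the sum by at most $C(|D|+\sqrt n)$ in $L^2$.
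The new sum has variance at most $Cn$.
\end{proof}

\subsection{Weighted Wishart matrices (Theorem \ref{thm:wishart})}

We use two known results. First, for $d\to\infty$ and $d=o(n)$,
\begin{align}
\sigma^{-1}\left[\lambda_{\max}(X^TX)-(\sqrt n+\sqrt d)^2\right]\Rightarrow\tau,\label{eq:TW}
\end{align}
see \citet[Thm.\ 1.4]{Ramirez2011}.
The density $f$ is continuous, positive, and decays faster than any exponential.
Second, if log-concave probability densities $f_n$ converge weakly to such a density $f$, then $\sup_xe^{\alpha|x|}|f_n(x)-f(x)|\to0$ for all $\alpha$ \citep[Prop.\ 2]{Cule2010}.

\begin{proof}[Proof of Theorem \ref{thm:wishart}]
Let $\Lambda\in\W_K$ be diagonal, $s=s_\Lambda$, $\beta=\Lambda(I-s\Lambda)^{-1}$, and
\begin{align*}
\xi=\sigma^{-1}\left[\lambda_{\max}(X^T\Lambda X)-\mu_\Lambda\right].
\end{align*}
All estimates below are uniform in $\Lambda$.

\underline{The law of the top eigenvector:}
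For $b=\Lambda g$, the stable points of Lemma \ref{lem:KR} are the two unit top eigenvectors of $X^T\Lambda X$.
Choose one of them, $u$, at random.
Put $g=Xu$ and $y=(I-s\Lambda)g=\sqrt t\,\omega$, where $\|\omega\|^2=n$.
Since $b=\beta y$ and $s^2\tr\beta^2=p$,
\begin{align*}
\lambda=tA,\quad A=\omega^T(\beta+s\beta^2)\omega,\qquad s^2\|b\|^2/p=tB,\quad B=\omega^T\beta^2\omega/\tr\beta^2.
\end{align*}
By Lemma \ref{lem:KR} and \eqref{eq:tilt}, the pair $(\xi,\omega)$ has density $\tilde hJ$ with respect to $dx$ times the uniform law of $\omega$. Here
\begin{align*}
\tilde h(x,\omega)=h_\Lambda(x)\frac{G_{\Pi\Lambda\Pi}(\lambda)}{G_\Lambda(\lambda)},\qquad J(x,\omega)=\frac nA\,q(t)\,e^{\frac p2\eta(tB)},
\end{align*}
evaluated at $\lambda=\mu_\Lambda+\sigma x>0$ and $t=\lambda/A$.

We redefine $J=0$ unless $t$, $A/n$, and $B$ lie in $[\frac12,2]$.
This discards probability at most $Ce^{-cn}$.
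Indeed, outside such an event the singular values of $X/\sqrt n$ are within $0.01$ of one and $\|(\Lambda-I)X\|\le0.01\sqrt n$, by the standard bounds for Gaussian matrices.

For uniform $\omega$ and symmetric $M$, we have $\E\,\omega^TM\omega=\tr M$ and $\Var(\omega^TM\omega)\le2\|M-aI\|_F^2$ for every $a\in\R$.
Hence $\E A=\mu_\Lambda$, $\E B=1$, $\Var A\le Cd$, and $\Var B\le Cd/n^2$.
By \eqref{eq:chi}, we have $J\le C\exp(Cd(B-1)^2)$.
By concentration on the sphere, $B-1$ is subgaussian with variance factor $C/n$.
For bounded $x$, moreover, $t-1=O_P(\sigma/n)=o_P(n^{-1/2})$.
Thus, with norms taken over uniform $\omega$, for each fixed $M>0$,
\begin{align}
\sup_x\|J(x,\cdot)\|_{L^4}\le C,\qquad\sup_{|x|\le M}\|J(x,\cdot)-1\|_{L^2}\to0.\label{eq:J}
\end{align}

\underline{Removing the projection:}
Let $\Lambda^-\in\W_{K+1}$ be obtained from $\Lambda$ by replacing a largest entry by zero.
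Interlacing gives $G_\Lambda\le G_{\Pi\Lambda\Pi}\le G_{\Lambda^-}$.
For positive definite $V$ and $a\in[0,2]$, we have $\det_+(V-azz^T)\ge(1-2z^TV^{-1}z)\det V$.
Taking for $z$ the row of $Z$ whose weight was removed, we obtain $G_\Lambda\ge G_{\Lambda^-}-2G'_{\Lambda^-}$.
The log-concave function $\bar h=h_\Lambda G_{\Lambda^-}/G_\Lambda$ therefore satisfies
\begin{align}
h_\Lambda\le\tilde h\le\bar h,\qquad\bar h-h_\Lambda\le2s\bar h+2\bar h'/\sigma.\label{eq:sandwich}
\end{align}
The functions $e_\Lambda$ and $e_{\Lambda^-}$ differ by $O(1)$, as do their derivatives.
By Lemma \ref{lem:H}, there are thus $x_n\to0$ such that
\begin{align}
\bar h(x)=(1+o(1))\,h_{\Lambda^-}(x+x_n)\quad\text{locally uniformly.}\label{eq:hbar}
\end{align}
Since $\tilde hJ$ has mass at most one, \eqref{eq:J} and \eqref{eq:sandwich} give $\int_{-M}^Mh_\Lambda\le1+o(1)$.
The same holds for $\Lambda^-$. Consequently, for all fixed $M$ and bounded intervals $E$,
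\begin{align}
\int_{-M}^M\bar h\le1+o(1),\qquad\int_E\bar h\ge P(\xi\in E)-o(1).\label{eq:mass}
\end{align}

\underline{Exponential tails:}
Let $\delta(\Lambda)$ be the bounded Lipschitz distance between the laws of $\xi$ and $\tau$.
Fix $\delta_0,c_0>0$ such that $\delta(\Lambda)\le\delta_0$ implies $P(\xi\in E)\ge2c_0$ for $E=[-3,-2]$ and $E=[0,1]$.
Suppose for now that $\delta(\Lambda)\le\delta_0$.

By \eqref{eq:mass}, each of these intervals contains a point where $\bar h\ge c_0$, and $\int_{-M}^M\bar h\le2$ for $M=4+4/c_0$.
So each of $[-M,-4]$ and $[2,M]$ contains a point where $\bar h\le c_0/2$, and log-concavity forces exponential decay beyond $\pm M$.
If $|x|\le M$ and $\bar h(x)\ge c_0$, then $\bar h\ge(c_0\bar h(x))^{1/2}$ on a subinterval of $[-M,M]$ of length $\frac12$, whence $\bar h(x)\le16/c_0$.
We conclude that $\bar h(x)\le Ce^{-c|x|}$.
Now \eqref{eq:sandwich} gives $\int(\bar h-h_\Lambda)\le Cs$, and with \eqref{eq:J},
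\begin{align}
\int\|\tilde h(x,\cdot)J(x,\cdot)-\bar h(x)\|_{L^2}\,dx\to0.\label{eq:indep}
\end{align}

\underline{Interpolation:}
Given any diagonal $I+\Delta\in\W_K$, apply the above to $\Lambda_r=I+r\Delta$, $r\in[0,1]$.
The derivative of $\lambda_{\max}(X^T\Lambda_rX)$ in $r$ is $g^T\Delta g=tQ$, where $Q=\omega^T\Delta(I-s\Lambda_r)^{-2}\omega$.
The derivative of $\mu_{\Lambda_r}$ is $\bar Q=\tr[\Delta(I-s\Lambda_r)^{-2}]$.
For uniform $\omega$, we have $\E Q=\bar Q$, $\Var Q\le Cd$, and $\|Q\|_{L^4}\le C\sqrt{nd}$.
For smooth $\chi$ with $|\chi|,|\chi'|\le1$,
\begin{align*}
\sigma\frac{d}{dr}\E\chi(\xi)=\E[\chi'(\xi)(Q-\bar Q)]+\E[\chi'(\xi)(t-1)Q].
\end{align*}
The discarded event contributes $o(1)$ to the right-hand side.
Suppose that $\delta(\Lambda_r)\le\delta_0$.
The first term would vanish if the density $\tilde hJ$ were replaced by $\bar h$, so it is $o(\sqrt d)$ by \eqref{eq:indep}.
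Since $|t-1|\le2(\sigma|x|+|A-\mu_{\Lambda_r}|)/n$ where $J\ne0$, the second term is $O(\eps(\sigma+\sqrt d))$ by H\"older's inequality.
Both terms are $o(\sigma)$.

The function $r\mapsto\delta(\Lambda_r)$ is continuous, and we have shown that $\delta(\Lambda_r)\le\delta(I)+o(1)$ up to the first time it reaches $\delta_0$.
But $\mu_I=(\sqrt n+\sqrt p)^2=(\sqrt n+\sqrt d)^2+o(\sigma)$, so $\delta(I)\to0$ by \eqref{eq:TW}.
Hence $\delta_0$ is never reached, and $\delta(\Lambda)\to0$ uniformly.

\underline{Conclusion:}
Let $W\in\W_K$ be singular. By orthogonal invariance we may take it diagonal.
Replacing a zero entry by $2$ gives $\Lambda\in\W_K$ with $\Lambda^-=W$.
From \eqref{eq:hbar}, \eqref{eq:mass}, and $\delta(\Lambda)\to0$, we get $\int_Eh_W\to\int_Ef$ for all bounded intervals $E$.
The tail argument above applies to $h_W$ as well, so $\int h_W\to1$.
The result of Cule and Samworth, applied to $h_W/\int h_W$, completes the proof.
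\end{proof}

\subsection{Localization}\label{sec:loc}

In this subsection, $\rho=\|\theta_*\|$ is bounded and $d\log^2n=o(n)$.
Let $\Gamma_n(\theta)=\frac1n\sum_i\tanh^2\ip{X_i}{\theta}X_iX_i^T$ and $\Gamma=\E\Gamma_n$, so that
\begin{align}
\tfrac1n\nabla^2\ell(\theta)=S-I-\Gamma_n(\theta),\qquad\tfrac1n\nabla\ell(\theta)=(S-I)\theta-\int_0^1\Gamma_n(t\theta)\theta\,dt.\label{eq:derivs}
\end{align}
Critical points are fixed points of \eqref{eq:EM}, so they satisfy $\|\theta\|\le\|X\|/\sqrt n\le\rho+2$ with high probability.

\begin{lemma}\label{lem:hessian}
Uniformly in $\|\theta\|\le\rho+2$, we have $\|\Gamma_n(\theta)-\Gamma(\theta)\|=o_P(1)(\|\theta\|^2+\eps)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:hessian}]
Let $\|w\|=1$ and $V=\tanh^2\ip{X_1}{\theta}\ip{X_1}{w}^2$.
For $k\ge2$, we have $\E V^k\le\E\ip{X_1}{\theta}^4\ip{X_1}{w}^{2k}\le\|\theta\|^4C^kk!$.
By Bernstein's inequality, with high probability,
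\begin{align*}
|w^T(\Gamma_n(\theta)-\Gamma(\theta))w|\le C\left(\|\theta\|^2\eps\sqrt{\log n}+\eps^2\log n\right)
\end{align*}
for all $(\theta,w)$ in an $n^{-3}$-net of cardinality $e^{Cd\log n}$.
The left-hand side has Lipschitz constant $O_P(d^{3/2})$, and $\eps\log n\to0$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $\rho\to0$ and $\kappa^2=\rho^2+\eps$. Denote by $a_1\ge a_2$ the largest eigenvalues of $A=(S-I)/\kappa^2$, with $a_2=-\infty$ if $d=1$.
Uniformly over second-order points, $\|\theta\|^2/\kappa^2=\max(a_1,0)+o_P(1)$.
If $1/|a_1|$ and $1/(a_1-a_2)$ are $O_P(1)$, then with high probability $\pm\hat\theta$ are the only second-order points.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
We have $\|A\|=O_P(1)$, and $\theta^T\Gamma(t\theta)\theta\ge ct^2\|\theta\|^4$ for bounded $\theta$.
Hence the equation $\ip{\theta}{\nabla\ell(\theta)}=0$ and Lemma \ref{lem:hessian} show that $x=\theta/\kappa$ is $O_P(1)$, uniformly over critical points.
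Moreover, $\Gamma(\theta)=\|\theta\|^2I+2\theta\theta^T+O(\|\theta\|^4+\rho^2\|\theta\|^2)$.
By \eqref{eq:derivs}, uniformly for bounded $x$,
\begin{align*}
\frac{\nabla\ell(\kappa x)}{n\kappa^3}=(A-\|x\|^2I)x+o_P(1)\|x\|,\qquad\frac{\nabla^2\ell(\kappa x)}{n\kappa^2}=A-\|x\|^2I-2xx^T+o_P(1).
\end{align*}
Let $u_1$ be a top eigenvector of $A$. At a second-order point, these identities give $\|x\|^2\le\max(a_1,0)+o_P(1)$ and
\begin{align*}
(a_1-\|x\|^2)\ip x{u_1}=o_P(1),\qquad a_1-\|x\|^2\le2\ip x{u_1}^2+o_P(1).
\end{align*}
Thus $(a_1-\|x\|^2)^3\le o_P(1)$, which proves the first claim.

If $a_1<0$, then $\ell$ is strictly concave by \eqref{eq:derivs}.
If $a_1>0$, the gap condition places every second-order point within $o_P(1)$ of $x=\pm\sqrt{a_1}u_1$.
Near these two points, the rescaled Hessian is at most $-\min(a_1-a_2,2a_1)+o_P(1)$.
So each of the two neighborhoods contains at most one critical point.
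\end{proof}

\subsection{Counting local maxima (Theorem \ref{thm:count})}\label{sec:pf-count}

Let $T(z)=\tanh(\sqrt z)/\sqrt z$.
This function is smooth on $[0,\infty)$ with $T'<0$. All its derivatives are bounded, and so is $zT'(z)$.
The substitution $y=g-sb$ below inverts a proximal map, a device familiar from high-dimensional M-estimation \citep{ElKaroui2013}.

\begin{proof}[Proof of Theorem \ref{thm:count}]
\underline{Reduction to the sphere:}
For $g\in U=\{\|g\|^2>n\}$, let $v=v(g)>0$ be the unique solution of $\sum_ig_i^2T(vg_i^2)=n$. Put
\begin{align*}
b_i=g_iT(vg_i^2),\qquad\Lambda=\operatorname{diag}\left(\cosh^{-2}(\sqrt vg_i)\right),\qquad a=\ip g{b-\Lambda g}>0.
\end{align*}
Then $\lambda=\ip gb=n$. Implicit differentiation gives $\nabla b=\Lambda-(b-\Lambda g)(b+\Lambda g)^T/a$, so that
\begin{align*}
W=\Pi\left(\Lambda+\Lambda gg^T\Lambda/a\right)\Pi.
\end{align*}
Each coordinate of $b-\Lambda g$ is $g_i$ times a number in $[0,1]$.
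Hence $\|\Pi\Lambda g\|^2\le\|b-\Lambda g\|^2\le a$, and $0\preceq W\preceq2I$.

A point $\theta=ru$ with $r>0$ and $\|u\|=1$ is critical if and only if $g=Xu\in U$, $r^2=v(g)$, and $X^Tb=nu$.
In this case $-\nabla^2\ell(\theta)=nI-X^T\Lambda X$. Its entry in direction $u$ is $a$, with Schur complement $nI-Z^TWZ$.
Thus nonzero second-order points correspond exactly to stable points.

Let $\G$ be the set of $g\in U$ such that
\begin{align*}
\eps<v<3\eps,\qquad\|I-\Lambda\|_F^2<Kd,\qquad\|g-b\|^2<Kd,
\end{align*}
where $K$ is a large constant. Let $N'$ count the stable points with $Xu\in\G$.
By Lemma \ref{lem:KR}, these give nondegenerate maxima almost surely.

We show that $P(N'=N)\to1$.
By Lemma \ref{lem:loc} and \eqref{eq:TW}, all second-order points have $\|\theta\|^2=(2+o_P(1))\eps$.
The norms $\|I-\Lambda\|_F$ and $\|g-b\|$ increase if $v$ is replaced by $3\eps$.
Each then becomes a $1$-Lipschitz function $F(g)$ with Gaussian mean at most $C\sqrt d$.
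Following \citet{Schechtman2006}, condition on $X(u+u')$ for unit vectors $u,u'$.
Then $F(Xu)-F(Xu')$ is an odd $1$-Lipschitz function of the independent vector $X(u-u')$, and hence subgaussian with variance factor $\|u-u'\|^2$.
Dudley's bound and Gaussian concentration give $\sup_uF(Xu)\le C\sqrt d$ with high probability, as required.

\underline{Change of variables:}
On $\G$, both $\|g\|^2$ and $\|b\|^2$ equal $n+O(\sqrt{nd})$. Define
\begin{align*}
s=\sqrt p/\|b\|=(1+o(1))\eps,\qquad y=g-sb.
\end{align*}
The map $g\mapsto y$ has derivative $I-s\Pi\nabla b$, whose determinant is $\det(I-sW)>0$.

To see that it is injective, take $g,g'\in\G$ with $v\ge v'$, and put $\delta_i=T(v'g_i'^2)-T(vg_i'^2)$.
Then $0\le\delta_i\le C(v-v')/\eps$, and $\delta_i\ge c(v-v')g_i'^2$ if $\eps g_i'^2\le1$.
The other coordinates contribute at most $C\|g'-b'\|^2\le Cd$ to $\|g'\|^2$.
By the Cauchy--Schwarz inequality and the equations defining $v$ and $v'$,
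\begin{align*}
cn(v-v')\le\sum_ig_i'^2\delta_i=\sum_i\left[g_i^2T(vg_i^2)-g_i'^2T(vg_i'^2)\right]\le C\sqrt n\,\|g-g'\|.
\end{align*}
It follows that $\sum_ig_i'^2\delta_i^2\le C\|g-g'\|^2/\eps$, and so $\|b-b'\|\le C\eps^{-1/2}\|g-g'\|$.
Therefore $\|sb-s'b'\|\le2s\|b-b'\|\le C\sqrt\eps\,\|g-g'\|$, which proves injectivity.

Let $\Y$ be the image of $\G$, and regard $H=H(W,n,s)$ as a function on $\Y$.
Write $\|y\|^2=n+D$ and $w=D/\sigma$, and let $\E_w$ denote the average over the sphere with given $w$.
Since $s^2\|b\|^2=p$, Lemma \ref{lem:KR} and \eqref{eq:tilt} give the exact formula
\begin{align}
\E\sum_{u\ \mathrm{stable},\,Xu\in\G}F(y)=\frac{4\sqrt{\pi n}}{\sigma}\int_\Y FH\phi\,dy=2\int q\left(1+\frac{\sigma w}{n}\right)\E_w[\ind_\Y FH]\,dw.\label{eq:exact}
\end{align}

\underline{Position relative to the edge:}
For scalar $y$ and $(v,s)\in[0,\frac12]^2$, let $g$ solve $g-sgT(vg^2)=y$, and put $k(y;v,s)=gT(vg^2)-y$.
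The left-hand side of this equation has $g$-derivative in $[\frac12,1]$.
Hence $k$ is regular of order one, and $k-sy+vy^3/3$ is regular of order two.
With $k_i=k(y_i;v,s)$ and $k_i'=\partial_yk(y_i;v,s)$, define
\begin{align*}
R=R(y;v,s)=\sum_{i=1}^n(y_ik_i-k_i').
\end{align*}

On $\Y$, evaluate these quantities at the parameters $(v,s)\in\B$ belonging to $y$.
Then $b_i=y_i+k_i$ and $\Lambda_{ii}/(1-s\Lambda_{ii})=1+k_i'$.
The definition of $\G$ gives $\sum_i(k_i^2+k_i'^2)\le Cd$ and $|D|+|R|\le C\sqrt{nd}$.
The matrix $W$ is singular and differs from $\Lambda$ by a bounded matrix of rank at most three, so $W\in\W_{K+1}$.
Using $n=\ip yb+p/s$ and $p/s^2=\|b\|^2$, we find
\begin{align*}
n-e_W(s)=D+R+O(1),\qquad e_W'(s)=\sum_i(k_i'^2-k_i^2)-D-2R+O(1).
\end{align*}
Thus Lemma \ref{lem:H} yields $H=h_W(x)\exp(-\zeta x+(\frac13+o(1))\zeta^3)$, where, uniformly on $\Y$,
\begin{align}
\begin{split}
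\zeta&=\frac{1+o(1)}{2\sigma^2}\Big[\sum_i(k_i'^2-k_i^2)-D-2R+O(1)\Big],\\
x&=\frac{D+R}{\sigma}+(1+o(1))\zeta^2+o(1).
\end{split}\label{eq:xzeta}
\end{align}

\underline{Truncation:}
We bound three parts of \eqref{eq:exact} for $F=1$.
By Theorem \ref{thm:wishart} and \eqref{eq:xzeta},
\begin{align}
H\le\begin{cases}C\exp\left(C\eps(D^2+R^2)/n\right),&\max(|D|,|R|)>\sigma^2,\\ C\exp\left(-|D+R|/\sigma\right),&\max(|D|,|R|)\le\sigma^2.\end{cases}\label{eq:Hbound}
\end{align}
The first case uses $\sigma^3=n/\eps$ and $|D|+|R|\le C\sigma^3$. In the second case $\zeta$ is bounded, and we take $\alpha\ge|\zeta|+1$.

Consider first the part $|R|>\sigma^2$.
For fixed $(v,s)\in\B$ and standard normal $y$, the summands of $R$ are centered, by Gaussian integration by parts.
They are bounded in modulus by $C\min(1+y_i^2,\eps(1+y_i^4))$, so their $j$-th absolute moments are at most $\eps^2C^jj!$ for $j\ge2$.
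Bernstein's inequality and $d=O(\sigma^2)$ give $P(|R|>\sigma^2/2)\le2e^{-c\sigma^2}$.
On $\|y\|^2\le2n$, the Lipschitz constant of $R$ in $(v,s)$ is polynomial in $n$.
A union bound over a grid shows that this part of $\Y$ has Gaussian measure at most $n^Ce^{-c\sigma^2}$.
Here $H\le Ce^{C\eps d}$, and $\sigma^2\ge\max(cd,n^{2/3})$, so the contribution is $o(1)$.

The part $|R|\le\sigma^2<|D|$ also contributes $o(1)$. This follows from \eqref{eq:Hbound} and \eqref{eq:chi}, since there $|D|=o(n)$ and $D^2/n\ge n^{1/3}$.

Finally, let $|D|,|R|\le\sigma^2$.
Lemma \ref{lem:sphere} gives $\E_w\sup_\B R^2\le C(d+\eps^2\sigma^2w^2)$.
Distinguishing whether $|R|\le|D|/2$, we obtain
\begin{align*}
\E_w\left[\ind_\Y\ind_{|R|\le\sigma^2}H\right]\le C\left(e^{-|w|/2}+w^{-2}+\eps^2\right).
\end{align*}
Since $\eps^2\int q(1+\sigma w/n)\,dw\le C\eps^2d^{1/6}\to0$, the range $|w|>M$ contributes at most $C/M+o(1)$.

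\underline{The central window:}
Fix $w$, let $y$ be uniform on the corresponding sphere, and put $\omega=\sqrt n\,y/\|y\|$.
We first show that $y\in\Y$ with high probability. Define
\begin{align*}
m(y_i;v,s)&=\max_{g\in\R}\left[\frac{\log\cosh(\sqrt vg)}{v}-\frac{(g-y_i)^2}{2s}\right]-\frac{y_i^2}{2},\\
L_y(v,s)&=v\Big[\frac D2+\sum_im(y_i;v,s)+\frac p{2s}\Big].
\end{align*}
The maximum is attained at $g_i=y_i+sb_i$, where $b_i=y_i+k_i$.
Hence $m-sy^2/2+vy^4/12$ is regular of order two, and
\begin{align*}
2\partial_sL_y=v\left(\|b\|^2-p/s^2\right),\qquad2\partial_vL_y=\ip gb-n-s\|b\|^2+p/s.
\end{align*}
So $(v,s)$ is critical for $L_y$ exactly if $v=v(g)$ and $s=\sqrt p/\|b\|$.

Apply Lemma \ref{lem:sphere} to $m$ and its derivatives. In $C^2([1,3]\times[\frac12,2])$ and in probability,
\begin{align}
\frac2dL_y(\eps z_1,\eps z_2)\to F_0(z)=z_1\left(z_2+\frac1{z_2}\right)-\frac{z_1^2}{2}.\label{eq:F0}
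\end{align}
The limit is strongly concave in $z_1$ and strongly convex in $z_2$, with saddle point $(2,1)$.
With high probability, $L_y$ thus has a unique critical point in $\B$, and it equals $(2\eps,\eps)+o_P(\eps)$.
The corresponding $g$ satisfies $|g_i|\le2|y_i|$.
So $\|I-\Lambda\|_F^2+\|g-b\|^2\le C\eps^2\sum_i(y_i^4+y_i^6)<Kd$ with high probability if $K$ is large, and then $y\in\Y$.

For $Y\sim\mathcal N(0,1)$, we have $\E(s-vY^2)^2-\E(sY-vY^3/3)^2=\frac43v^2$.
At the critical point, the expansion of $k$ and Lemma \ref{lem:sphere} therefore give
\begin{align*}
\sum_i(k_i'^2-k_i^2)=\left(\tfrac{16}3+o_P(1)\right)d,\qquad R=R_0+o_P(\sigma),\qquad R_0=-\frac{2\eps}3\sum_i(\omega_i^4-3).
\end{align*}
Here $R_0=O_P(\sqrt d)$ does not depend on $w$.
By \eqref{eq:xzeta}, $\zeta\to\zeta_0$ in probability. With $f_0(x)=f(x)\exp(\zeta_0^3/3-\zeta_0x)$, Theorem \ref{thm:wishart} yields
\begin{align}
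\ind_\Y H=f_0(w+R_0/\sigma+\zeta_0^2)+o_P(1).\label{eq:Hlimit}
\end{align}
On the remaining part $|w|\le M$, $|R|\le\sigma^2$, the integrand is bounded by \eqref{eq:Hbound}, and $q\to1$.
This part of \eqref{eq:exact} thus equals $2\E\int_{-M}^Mf_0(w+R_0/\sigma+\zeta_0^2)\,dw+o(1)$.
As $R_0/\sigma$ is tight, letting $n\to\infty$ and then $M\to\infty$ proves \eqref{eq:count}.

With high probability $\hat\theta\ne0$, so that $N'=N\ge2$.
If $\gamma=0$, it follows that $P(N'>2)\le\E N'-2P(N'\ge2)\to0$.
\end{proof}

\subsection{The EM algorithm (Theorem \ref{thm:EM})}\label{sec:pf-EM}

\begin{proof}[Proof of Theorem \ref{thm:EM}]
Let $\Omega$ be the event that $\pm\hat\theta$ are the only second-order points.
Passing to subsequences, we may assume that $d$ is constant or tends to infinity, that $\rho=\|\theta_*\|$ converges, and that $\rho^2/\eps\to\nu\in[0,\infty]$.
If $d\to\infty$, then $\nu\ne1$.

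\underline{Weak signals:}
For $\theta_*=0$ and $d\to\infty$, Theorem \ref{thm:count} gives $P(\Omega)\to1$.
For $\theta_*=0$ and constant $d$, this follows from Lemma \ref{lem:loc}, since the weak limit of $\sqrt n(S-I)$ has a density on the symmetric matrices.

We transfer this by the usual second moment argument, see e.g.\ \citet{Banks2018}.
As $\Omega$ is rotation invariant, we may draw the direction of $\theta_*$ uniformly.
Let $u,u'$ be independent uniform unit vectors. The likelihood ratio against $\theta_*=0$ then has second moment
\begin{align*}
\E\cosh^n(\rho^2\ip u{u'})\le\E\exp\left(n\rho^4\ip u{u'}^2/2\right).
\end{align*}
This is bounded if $d$ is constant and $\nu<\infty$.
If $\nu<1$, it is at most $(1-n\rho^4/d)^{-1/2}$, because the even moments of $\sqrt d\ip u{u'}$ are at most the Gaussian ones.
In both cases, the Cauchy--Schwarz inequality gives $P(\Omega^c)\to0$.

\underline{Intermediate signals:}
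In the remaining cases, suppose first that $\rho\to0$.
Rotating, and changing the signs of rows, we may assume $X_i\sim\mathcal N(\rho e_1,I)$.
Then $S_{11}=1+\rho^2+O_P(n^{-1/2})$.
By interlacing, the second eigenvalue of $S$ is at most $1+O_P(\eps)$, and at most $1+(2+o_P(1))\eps$ if $d\to\infty$.
For $\nu=\infty$, Lemma \ref{lem:loc} thus applies.

For $1<\nu<\infty$ and $d\to\infty$, we bidiagonalize as in \citet{Bloemendal2013}.
Householder reflections reduce $X$ to an upper bidiagonal matrix with diagonal $\|Xe_1\|,\chi_{n-1},\chi_{n-2},\ldots$ and superdiagonal $\chi_{d-1},\chi_{d-2},\ldots$.
In the new basis, $(S-I)/\eps$ converges entrywise in probability to the tridiagonal matrix with diagonal $(\nu,0,0,\ldots)$ and off-diagonal entries one.
Truncations of its eigenvector $(\nu^{-j})_{j\ge1}$ show that $\lambda_{\max}(S)\ge1+(\nu+\nu^{-1}-o_P(1))\eps$.
Since $\nu+\nu^{-1}>2$, Lemma \ref{lem:loc} applies again.

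\underline{Strong signals:}
If $\rho\to\rho_0>0$, we argue as \citet{Mei2018}.
The function $\E\ell/n$ has only the critical points $0$ and $\pm\theta_*$ \citep{Xu2016,Daskalakis2017}.
Its Hessian is $\theta_*\theta_*^T$ at $0$. At $\pm\theta_*$ it is minus the Fisher information, and thus negative definite.
The function depends only on $\rho$, $\ip\theta{\theta_*}$, and $\|\theta\|$, so by compactness these properties are uniform in $n$ and $d$.
By \eqref{eq:derivs}, Lemma \ref{lem:hessian}, and $\|S-\E S\|=o_P(1)$, the first two derivatives of $(\ell-\E\ell)/n$ are uniformly $o_P(1)$ on $\|\theta\|\le\rho+2$.
Hence all second-order points lie in two small balls around $\pm\theta_*$, on which $\ell$ is strictly concave.
So $P(\Omega)\to1$ in all cases.

\underline{Convergence of the iteration:}
The iterates are bounded.
Convexity of $\log\cosh$ gives $\ell(\theta_{k+1})-\ell(\theta_k)\ge\frac12\|\nabla\ell(\theta_k)\|\,\|\theta_{k+1}-\theta_k\|$.
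For an analytic function, a bounded gradient sequence with this property converges \citep[Thm.\ 3.2]{Absil2005}. By \eqref{eq:EM}, the limit is a critical point.

The Jacobian of the EM map is $I+\nabla^2\ell/n=\frac1n\sum_i\cosh^{-2}\ip{X_i}{\theta}X_iX_i^T$, which almost surely is invertible for all $\theta$.
For such a map, the starting values attracted to fixed points where the Jacobian has an eigenvalue above one form a null set \citep[Thm.\ 2]{Lee2019}.
For almost every $\theta_0$, the limit is therefore a second-order point. On $\Omega$, it equals $\pm\hat\theta$.
\end{proof}

\subsection{The likelihood ratio (Theorem \ref{thm:LR})}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
We use the notation of Section \ref{sec:pf-count}. Now $\zeta_0=0$ and $R_0=o_P(\sigma)$.

\underline{Fluctuations:}
Choose the sign of $\hat\theta$ at random, and let $y\in\Y$ be the corresponding vector, which exists with high probability.
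Its law has mass $1-o(1)$ and is dominated by one half of the measure \eqref{eq:exact}.
By \eqref{eq:Hlimit} and the truncation step, this half is within $o(1)$ in total variation of the law under which $w$ has density $f$ and $\omega$ is uniform and independent of $w$.
We may therefore compute under the latter law.

Inserting $g-y=sb$ and $s^2\|b\|^2=p$ into $L_y$ shows that $\ell(\hat\theta)$ is the critical value of $L_y$ in $\B$.
Let $\bar L(v,s)=v[n\E m(Y;v,s)+d/(2s)]$ with $Y\sim\mathcal N(0,1)$.
By Lemma \ref{lem:sphere}, uniformly on $\B$,
\begin{align*}
L_y-\bar L=vD/2+O_P(\eps^2\sqrt n+1)=vD/2+o_P(d^{1/3}).
\end{align*}
Both functions satisfy \eqref{eq:F0}.
Their critical values are thus max--min values over a common rectangle of size $o(\eps)$ around $(2\eps,\eps)$.
On it, $vD/2=(1+o(1))d^{1/3}w$. Denoting the critical value of $\bar L$ by $\bar L_*$, we conclude that
\begin{align*}
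\mathrm{LR}_n=2\bar L_*+2d^{1/3}w+o_P(d^{1/3}).
\end{align*}

\underline{Centering:}
Put $\psi(g)=g^2/2-v^{-1}\log\cosh(\sqrt vg)$, $s'=s/(1-s)$, and $Y'=Y/(1-s)$. Completing the square gives
\begin{align*}
m(Y;v,s)=\frac{s'Y^2}{2}-\min_g\left[\psi(g)+\frac{(g-Y')^2}{2s'}\right].
\end{align*}
Since $|\psi'(g)|\le v|g|^3$ and $0\le\psi''(g)\le vg^2$, the minimum is $\psi(Y')-s'\psi'(Y')^2/2$, up to $\eps^5$ times a polynomial in $|Y|$.
With $x=v/(1-s)^2$ and $V\sim\mathcal N(0,x)$, this yields
\begin{align*}
\frac{2\bar L}{n}=x\left[s(1-s)+\frac{\eps^2(1-s)^2}{s}\right]-\E[V^2-2\log\cosh V]+s'\,\E(V-\tanh V)^2+O(\eps^6).
\end{align*}
The two expectations are $\frac12x^2-\frac23x^3+\frac{17}{12}x^4-\frac{62}{15}x^5+O(x^6)$ and $\frac53x^3-\frac{28}3x^4+O(x^5)$.
In the coordinates $(x,s)=\eps(z_1,z_2)$, we obtain $2\bar L/d=\sum_{j=0}^3\eps^jF_j+O(\eps^4)$, with $F_0$ as in \eqref{eq:F0} and
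\begin{align*}
F_1&=\tfrac23z_1^3-z_1(z_2^2+2),\qquad F_2=z_1z_2+\tfrac53z_1^3z_2-\tfrac{17}{12}z_1^4,\\
F_3&=\tfrac53z_1^3z_2^2-\tfrac{28}3z_1^4z_2+\tfrac{62}{15}z_1^5.
\end{align*}
The remainder changes the max--min value by $O(\eps^4)$.
At $(2,1)$, we have $F_0=2$, $F_1=-\frac23$, $\nabla^2F_0=\operatorname{diag}(-1,4)$, and $\nabla F_1=(5,-4)$.
The critical point of the sum is hence $(2,1)+\eps\delta+O(\eps^2)$ with $\delta=(5,1)$.
The coefficients of $\eps^2$ and $\eps^3$ in its critical value are
\begin{align*}
F_2+\tfrac12\nabla F_1[\delta]&=-\tfrac{22}3+\tfrac{21}2=\tfrac{19}6,\\
F_3+\nabla F_2[\delta]+\tfrac12\nabla^2F_1[\delta,\delta]+\tfrac16\nabla^3F_0[\delta,\delta,\delta]&=-\tfrac{56}{15}-\tfrac{319}3+88+3=-\tfrac{286}{15}.
\end{align*}
Thus $2\bar L_*=m_n+O(d\eps^4)$, and $d\eps^4=d^{1/3}(d^{4/3}/n)^2=o(d^{1/3})$.
\end{proof}

\end{document}
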